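\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\WW}{\mathbb W}
\newcommand{\VV}{\mathbb V}
\newcommand{\DD}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bU}{\mathbf U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
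\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}

\title{Murphy's law for limit canonical series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Spaces of Abelian differentials on smooth curves approaching a fixed stable curve $X$ have many limits, and so do Weierstrass points. We allow arbitrary one-parameter families. We show that the limits form connected projective varieties, and we express the limits on a component of $X$ through Taylor expansions on the complementary subcurves. Our main theorem is that the variety of limit spaces, and the varieties of limit canonical series and of limit Weierstrass divisors on a component, satisfy Murphy's law, even when $X$ is general among the curves with its dual graph. Every singularity of a variety over $\overline{\mathbb Q}$ occurs on them up to a smooth factor, and every irreducible variety over $\overline{\mathbb Q}$ is stably birational to one of their components. In particular, the description of all limits by tori, which holds for two components in general position, does not extend to general nodal curves.
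\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a stable complex curve of genus $g$ and $G=(V,E)$ its dual graph. For $v\in V$, write $C_v$ for the normalization of the corresponding component, $\Sigma_v$ for the divisor of points of $C_v$ over nodes, and $\Omega_v$ for the space of meromorphic differentials on $C_v$. Our varieties are reduced, but may be reducible.

A \emph{smoothing} of a connected nodal curve is a proper flat holomorphic family over a small disc with coordinate $t$, having that curve as its fiber over $0$ and all other fibers smooth. Let $\omega$ be its relative dualizing sheaf, $\cO=\C\{t\}$, and $K=\cO[1/t]$. Let $H$ be the $K$-vector space of sections of $\omega$ near the central fiber, with poles allowed along that fiber. Denote by $\ord_v\alpha$ the order of $\alpha\in H$ along the component $v$. Each function $h\colon V\to\Z$ determines a lattice and a \emph{limit space},
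\[
H_h=\bigl\{\alpha\in H\bigm|\ord_v\alpha\ge h(v)\text{ for all }v\bigr\},\qquad
W_h=\bigl\{\bigl((t^{-h(v)}\alpha)|_{C_v}\bigr)_v\bigm|\alpha\in H_h\bigr\}\subset\bigoplus_v\Omega_v.
\]
The \emph{aspect} $W_v\subset\Omega_v$ consists of the restrictions to $C_v$ of the $\alpha$ with $\ord_v\alpha\ge0$. For a smoothing of $X$, all these spaces have dimension $g$, and their poles are bounded by $(2g-1)\Sigma_v$; see Section~\ref{sec:limits}. Let $R_v$ be the ramification divisor of $W_v$ as a space of sections of $\omega_{C_v}((2g-1)\Sigma_v)$. The limit of the Weierstrass divisors of the smooth fibers is the sum of the $R_v$ and of a fixed divisor supported at the nodes \cite[Theorem~2.8 and Remark~2.9]{EM}.

Now keep $X$ fixed and let the smoothing vary. We obtain the following sets.
\begin{itemize}
\item $\WW(X)$ is the set of all limit spaces $W_h$ and of their translates under $(\C^*)^V$.
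\item $\VV_v(X)$ is the set of aspects $W_v$, and $\VV(X)$ is the set of tuples $(W_v)_{v\in V}$.
\item $\DD_v(X)$ is the set of divisors $R_v$, and $\DD(X)$ is the set of limit Weierstrass divisors.
\end{itemize}

To describe aspects we need one more construction. Let $Z$ be a connected nodal curve of arithmetic genus $g_Z$, with marked smooth points $p_1,\dots,p_n$. A \emph{magnification} of $Z$ consists of a smoothing, of functions $z_i$ such that $(z_i,t)$ are coordinates centered at $p_i$, and of nonzero elements $q_i\in t\cO$. In the coordinates $\zeta_i=z_i/q_i$, each $\alpha\in H$ has expansions $\sum_{k\ge0}a_{ik}(t)\zeta_i^k\,d\zeta_i$. The $\alpha$ with all $a_{ik}$ in $\cO$ form a lattice $H_\zeta$. Putting $t=0$ in their expansions gives a subspace of dimension $g_Z$,
\[
\Pi\cong H_\zeta/tH_\zeta,\qquad \Pi\subset\bU=\bigoplus_{i=1}^n\C[\zeta_i]\,d\zeta_i.
\]
We call $\Pi$ a \emph{polar limit}, and let $\Sp(Z)$ be the set of all polar limits of $Z$.

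Given $v\in V$, let $C\subseteq X$ be the corresponding component. Let $Z_1,\dots,Z_m$ be the connected components of the closure of $X\smallsetminus C$, marked at the points where they meet $C$. Fix a coordinate $y_i$ of $C$ at each of these points and put $\zeta_i=1/y_i$, so that elements of $\bU$ become polar parts without residues. For $\Pi_j\in\Sp(Z_j)$, let $W(\Pi_1,\dots,\Pi_m)$ be the space of meromorphic sections $\eta$ of $\omega_C$ that are regular away from the marked points and satisfy, for each $j$:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} the residues of $\eta$ at the points of $C\cap Z_j$ add up to zero;
\item\label{R2} the polar parts of $\eta$ at these points, with the residues omitted, form an element of $\Pi_j$.
\end{enumerate}
Condition~\ref{R1} is the global residue condition. Our first theorem requires no genericity.

\begin{thm}\label{thm:structure}
Let $X$ be any stable curve.
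\begin{enumerate}
\item The sets $\WW(X)$, $\VV_v(X)$, $\VV(X)$, $\DD_v(X)$ and $\DD(X)$ are connected projective varieties.
\item The aspects on $C$ are exactly the spaces $W(\Pi_1,\dots,\Pi_m)$ with $\Pi_j\in\Sp(Z_j)$. Hence $\VV_v(X)\cong\prod_j\Sp(Z_j)$.
\end{enumerate}
\end{thm}

The second theorem is the main result. It says that these varieties can be anything.

\begin{thm}\label{thm:main}
Let $Y$ be a complex variety defined over $\overline{\mathbb Q}$, and let $\mathbf y\in Y$. There are a stable graph $G$, with genera attached to its vertices, and a vertex $v$ with the following property. For every $X$ in a dense Zariski open subset of the stratum of $\overline M_g$ given by $G$, each of
\[
\WW(X),\qquad \VV_v(X),\qquad \DD_v(X)
\]
has a Zariski open subset isomorphic to a neighborhood of a point $(\mathbf y,\mathbf z)$ in $Y\times\A^N$, for some~$N$.
\end{thm}

\begin{cor}\label{cor:main}
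Suppose $Y$ is irreducible and $X$ is general in that stratum. Then each of $\WW(X)$, $\VV_v(X)$ and $\DD_v(X)$ has an irreducible component birational to $Y\times\PP^N$ for some $N$, and each of $\VV(X)$ and $\DD(X)$ has an irreducible component dominating $Y$. If $Y$ is a curve of positive genus, none of the five varieties is a countable union of images of rational varieties.
\end{cor}

For $\VV(X)$ and $\DD(X)$ we prove only the domination statement; we do not determine their singularities.

We prove the first theorem by cutting a smoothing of $X$ along annuli and comparing the differentials on the two sides. It reduces most of the second theorem to a statement about $\Sp(Z)$.

To prove that statement, we associate to a matroid of rank three a marked curve $Z$. Its maps to the plane of a certain type, which we call \emph{drawings}, encode the realizations of the matroid. We then identify an open subset of $\Sp(Z)$ with the product of a variety of drawings, a torus and an affine space. There are two steps. In Section~\ref{sec:forcing}, a count of zeros shows that two open conditions on a polar limit force every magnification with that limit to define a drawing. In Section~\ref{sec:regeneration}, we regenerate drawings to smoothings, and we succeed even at singular points of the realization space. Finally, in Section~\ref{sec:wronskians}, we recover aspects from their ramification divisors.

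\subsection{Limits of Weierstrass points and earlier work}
Eisenbud and Harris \cite{EH} studied limits of Weierstrass points on curves of compact type, and asked what the limits are on other stable curves. Esteves and Medeiros \cite{EM} introduced $\VV(X)$ in order to answer this question. They posed the problem of describing it for all $X$, asking in particular whether it is projective and connected \cite[\S1.3]{EM}. For two components meeting at points in general position, they showed that it is a connected projective variety of pure dimension, stratified by finitely many tori. See also \cite{ES}.

The spaces $W_h$ were studied by Amini and Esteves \cite{AE}. Amini, Esteves and Garcez \cite{AEGa} introduced residue polytopes as a tool for their work \cite{AEGb} on limit canonical series for curves with any dual graph and with nodes in general position. As announced in \cite[\S1]{AE}, that work describes the limits for families approaching $X$ in a general direction. The summary in \cite[\S1.1]{AEGa} speaks of all families. Our account follows these two descriptions, and we use no result of \cite{AEGb}. Theorem~\ref{thm:main} shows that allowing all families changes the nature of the problem. Moreover, Section~\ref{sec:example} and Remark~\ref{rem:theta} show that $X$, the edge lengths and the leading gluing coefficients do not determine the limit, even for general~$X$.

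For a single differential, the limits are characterized by conditions linear in the residues \cite{BCGGM}, and tropical realizability is combinatorial \cite{MUW}. Theorem~\ref{thm:main} shows how different the full space of differentials is. The gluing argument for Theorem~\ref{thm:structure} is a variant of those in \cite{BCGGM,HN}.

We use the term Murphy's law in the sense of Vakil \cite{Vakil}, applied to reduced structures. As in his work, the source of universality is Mn\"ev's theorem \cite{Mnev,Laf}. The closest precedent for our construction is due to Cartwright \cite{Car}. He encoded matroids in divisors of rank two on graphs, using nodal curves whose components map to points and lines. In that problem, and for the moduli spaces in \cite{Vakil}, one varies a special linear series or a special variety. Here each smooth curve carries a single linear series, the limit curve is fixed and general, and only the direction of approach varies. The idea of removing obstructions by attaching extra rational curves is borrowed from \cite{GHS}.

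\section{Limit spaces}\label{sec:limits}

Consider a smoothing of a connected nodal curve of genus $g$. The module $H_h$ lies between two multiples of the lattice of regular sections of $\omega$. It is therefore free of rank $g$, and $W_h\cong H_h/tH_h$. Finitely many Taylor coefficients at a smooth point determine an element of $H$. It follows that $\{\alpha\mid\ord_v\alpha\ge0\}$ is a lattice, as is $H_\zeta$ for a magnification. The former equals $H_h$ if $h(v)=0$ and $h$ is very negative elsewhere. For such $h$, the space $W_h$ projects isomorphically onto~$W_v$.

Near a node $e$, the family has an equation $xy=q_e(t)$, with $q_e=\rho_et^{\ell_e}+\cdots$ and $\rho_e\ne0$. We call $\ell_e$ the \emph{length} of $e$ and $\rho_e$ its \emph{leading gluing coefficient}.

\begin{lemma}\label{lem:node}
Suppose $x$ is a coordinate on $C_u$ and $y$ is a coordinate on $C_w$. Put $m=(h(w)-h(u))/\ell_e$, and let $\beta\in W_h$. Then $\beta_u$ involves only terms $x^k\,dx/x$ with $k\ge m$, and $\beta_w$ involves only terms $y^k\,dy/y$ with $k\ge-m$. If $m\in\Z$, the coefficient of $y^{-m}\,dy/y$ in $\beta_w$ is $-\rho_e^m$ times the coefficient of $x^m\,dx/x$ in $\beta_u$.
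\end{lemma}

\begin{proof}
Expand a lift $\alpha\in H_h$ of $\beta$ as
\[
\alpha=\sum_{k\in\Z}a_k\,x^k\,\frac{dx}x=-\sum_{k\in\Z}a_kq_e^k\,y^{-k}\,\frac{dy}y,\qquad a_k\in K.
\]
We have $\ord a_k\ge h(u)$ and $\ord a_k+k\ell_e\ge h(w)$. Equality in the first inequality gives $k\ge m$, and equality in the second gives $k\le m$. The last assertion is the case $k=m$.
\end{proof}

Each edge gives two opposite \emph{arrows} $a$ and $\bar a$. Suppose all components of $\beta\in W_h$ are nonzero. For $a=u\to w$, let $s_a-1$ be the order of $\beta_u$ at the corresponding branch. The lemma gives
\begin{equation}\label{eq:slopes}
s_a\ge\frac{h(w)-h(u)}{\ell_a},\qquad\text{and hence}\qquad s_a+s_{\bar a}\ge0.
\end{equation}
Adding the degrees of the divisors of the $\beta_v$, we get
\begin{equation}\label{eq:count}
\#\{\text{zeros of $\beta$ away from the nodes}\}+\sum_{e\in E}(s_a+s_{\bar a})=2g-2,
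\end{equation}
where zeros are counted with multiplicity and $a,\bar a$ are the arrows on $e$.

\begin{lemma}\label{lem:bound}
If the curve is stable, the elements of $W_h$ have poles of order at most $2g-1$.
\end{lemma}

\begin{proof}
Let $\beta$ be the image of $\alpha\ne0$. Replacing $h(v)$ by $\ord_v\alpha$ does not change the nonzero components of $\beta$, so we may assume they are all nonzero. Suppose $s_{\bar a}<0$ for $a=u\to w$. Then $h(w)>h(u)$. Put $S=\{v\mid h(v)\le h(u)\}$. The sum of the $s_b$ over the arrows $b$ with tail in $S$ is at most $\sum_{v\in S}\deg\omega_{C_v}(\Sigma_v)\le 2g-2$. By \eqref{eq:slopes}, the arrows leaving $S$ contribute positively, and the others form pairs with nonnegative sum. Thus $-s_{\bar a}\le s_a\le2g-2$.
\end{proof}

\section{Polar limits and proof of Theorem~\ref{thm:structure}}

\subsection{Projectivity and connectedness}
Let $B$ be the base of the Kuranishi family of $X$. Choose $N$ disjoint sections through smooth points of each component, and trivialize $\omega$ along them. Take $N$ larger than $2g-2$ and than the degrees of the bundles $\omega_{C_v}((2g-1)\Sigma_v)$. Evaluating differentials on the sections through $C_v$ gives a holomorphic $g\times N$ matrix on $B$, of rank $g$ wherever the fiber is smooth. We obtain a meromorphic map $B\dashrightarrow\prod_v\Gr(g,N)$. By Lemma~\ref{lem:bound}, evaluation embeds all the aspects on $C_v$ in $\C^N$, and the limit of the map along a smoothing is the image of $(W_v)_v$.

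The closure of the graph of this map is proper and bimeromorphic over $B$. Its central fiber is projective by Chow's theorem and connected by Zariski's. Each point of that fiber is the endpoint of an arc whose other points lie over smooth curves. Hence the fiber is $\VV(X)$. The sets $\VV_v(X)$, $\DD_v(X)$ and $\DD(X)$ are its images under morphisms.

For $\WW(X)$, use all the sections at once, and multiply the values on the sections through $C_v$ by a new variable $c_v$. This gives a meromorphic map from $B\times(\PP^1)^V$ to a Grassmannian. By the same argument, the part of the closure of its graph over $\{0\}\times(\PP^1)^V$ is connected and projective, with image $\WW(X)$. This proves~(1).

\subsection{Cutting and gluing}\label{sec:gluing}
Take a smoothing $\mathcal X$ of $X$, and let $Z$ be one of the $Z_j$. At each point of $C\cap Z$, choose an equation $z_iy_i=q_i(t)$, with $z_i$ on the side of $Z$. Multiplying $y_i$ by a unit and $z_i$ by its inverse, we may assume that $y_i$ restricts to the fixed coordinate on $C$. Fix a small $\delta>0$. Keep the side of $Z$, and fill in the holes with the discs $|z_i|<\delta$. The result is a magnification of $Z$, with $\zeta_i=1/y_i$. Let $\Pi$ be its polar limit.

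Conversely, take magnifications of all the $Z_j$, and a smoothing of $C$ with coordinates extending the $y_i$. Gluing them by $z_iy_i=q_i$ gives a smoothing of $X$, from which the construction above recovers the magnifications. So it suffices to prove that $W_v=W(\Pi_1,\dots,\Pi_m)$.

Cover $\mathcal X$ by a neighborhood $U_1$ of $Z$ and an open set $U_2$, meeting in the families of annuli $\delta/2<|y_i|<\delta$. Let $\alpha\in H_\zeta$. We may view $\alpha$ as a section of $\omega$ on $U_1$ with poles along the central fiber. By the definition of $H_\zeta$, it is holomorphic on $U_1\cap U_2$. Its period on each annulus is zero, because it extends over the disc with coordinate $z_i$.

The trace identifies $H^1(\mathcal X,\omega)$ with the functions on the base. Under this identification, the Mayer--Vietoris map $H^0(U_1\cap U_2,\omega)\to H^1(\mathcal X,\omega)$ is, up to a constant, the sum of the periods. Hence $\alpha=\beta_2-\beta_1$ on $U_1\cap U_2$, with $\beta_1$ and $\beta_2$ regular sections of $\omega$ on $U_1$ and $U_2$. Therefore
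\begin{equation}\label{eq:tilde}
\widetilde\alpha=\alpha+\beta_1\ \text{ on }U_1,\qquad \widetilde\alpha=\beta_2\ \text{ on }U_2
\end{equation}
defines a differential on $\mathcal X$ with $\ord_v\widetilde\alpha\ge0$. Its restriction to $C$ satisfies \ref{R1}, as do the restrictions of $\beta_1$ and $\beta_2$ where they are defined. With residues omitted, its polar part at $C\cap Z$ is the image of $\alpha$ in $\Pi$, and its other polar parts are zero.

The aspect $W_v$ also contains the restriction of $H^0(X,\omega_X)$. Since the $Z_j$ are connected, this restriction consists of all sections with simple poles satisfying \ref{R1}. Thus $W_v\supseteq W(\Pi_1,\dots,\Pi_m)$. The latter space has dimension
\[
p_a(C)+\sum_j\bigl(|C\cap Z_j|-1+g_{Z_j}\bigr)=g,
\]
so equality holds. This finishes the proof of Theorem~\ref{thm:structure}. \qed

\subsection{An example}\label{sec:example}
Let $Z$ be the union of an elliptic curve and a rational curve meeting at two points, with a marked point $p$ on the rational curve. Attach a second elliptic curve at $p$ to get a stable curve $X$ of genus three. For every position of the nodes, $Z$ has an involution that exchanges its two nodes and fixes $p$, and that makes it an admissible double cover of a curve of genus zero. So $Z$ has a smoothing in which $p$ extends to a section $z=0$ of Weierstrass points.

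The space $H$ has a basis $(1+O(z))\,dz$, $(z^2+O(z^3))\,dz$. For $\theta\in\C$, magnify with $q=t^M$ and $z_1=z-\theta q$. For large $M$, the polar limit is
\[
\Pi=\bigl\langle d\zeta,\ (\zeta+\theta)^2\,d\zeta\bigr\rangle.
\]
The resulting smoothings of $X$ have the same functions $q_e$ at all three nodes. Yet their aspects on the elliptic tail are pairwise distinct.

\section{Drawings of a nodal curve}\label{sec:drawings}

Fix a simple matroid of rank three on a set $A$, and let $\cT$ be its set of collinear triples.

\subsection{The curve}
We consider nodal curves $Z$ with a component $T$ of genus three, and with rational components $Q_a$, $P_a$, $L_\tau$, $M_{\tau1}$, $M_{\tau2}$ for $a\in A$ and $\tau\in\cT$. The dual graph has the acyclic orientation given in the table below. Let $I_w$ be the divisor on $C_w$ of the branches of the edges ending at $w$, and let $k_w$ be its degree. Each $C_w$ also carries a set $D_w$ of marked points, called \emph{zero marks}. Put
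\[
\cL_w=\omega_{C_w}(2I_w-D_w),\qquad d_w=\deg\cL_w,\qquad r_w=h^0(\cL_w).
\]
\[
\begin{array}{c|c|c|c|c|c}
w&\text{edges arrive from}&k_w&|D_w|&d_w&r_w\\ \hline
T&&0&0&4&3\\
Q_a&T\text{ (three edges)}&3&2&2&3\\
P_a&Q_a&1&0&0&1\\
L_\tau&P_a\text{ for each }a\in\tau&3&3&1&2\\
M_{\tau j}&L_\tau\text{ and }T&2&1&1&2
\end{array}
\]
On each $L_\tau$ we distinguish one zero mark, with index $i(\tau)$. Let $D'$ be the set of zero marks that are not distinguished. It has $k_w-1$ points on each $C_w\ne T$. We have
\begin{equation}\label{eq:numerics}
g_Z=3+\sum_{w\ne T}(k_w-1)=3+|D'|,\qquad \sum_w\bigl(d_w+|D_w|\bigr)=2g_Z-2.
\end{equation}
Finally, we put $2g_Z+1$ further marked points, called \emph{probes}, on every component. Let $n$ be the total number of marked points, and $\Lambda=H^0(T,\omega_T)$. We make only one assumption on $Z$:
\begin{enumerate}[label=(G)]
\item\label{G} any three of the nodes and probes on $T$ impose independent conditions on $\Lambda$.
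\end{enumerate}

Fix coordinates $z_i$ at the marked points, and coordinates $x_e$ on $C_u$ and $y_e$ on $C_w$ for each edge $e=u\to w$. On the spaces $H^0(\cL_w)$ we have the following linear forms. Let $\out_e$ be the coefficient of $dx_e$, and $\inn_e$ the coefficient of $-dy_e/y_e^2$. Let $\ev_i$ be the coefficient of $dz_i$ if $p_i$ is a probe, and of $z_i\,dz_i$ if it is a zero mark. Each of these forms evaluates a section of $\cL_w$ at a point.

\subsection{Drawings}
A \emph{drawing} of $Z$ is a family of surjective linear maps $\phi_w\colon\Lambda\to H^0(\cL_w)$, with $\phi_T$ the identity, such that for every edge $e=u\to w$
\[
\inn_e\circ\,\phi_w=\rho_ef_e\ \text{ for some }\rho_e\in\C^*,\qquad\text{where } f_e=\out_e\circ\,\phi_u\in\Lambda^*.
\]
It defines a morphism from $Z$ to the plane $\PP^2$ of lines in $\Lambda^*$. This morphism is canonical on $T$, embeds $Q_a$ as a conic, contracts $P_a$, and embeds $L_\tau$ and $M_{\tau j}$ as lines. The drawing is \emph{transversal} if $M_{\tau j}$ and $L_\tau$ always have different images.

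Choose one edge ending at each $w\ne T$, and call a drawing \emph{normalized} if $\rho_e=1$ on the chosen edges. Each drawing can be normalized in exactly one way by rescaling the $\phi_w$ with $w\neq T$. Let $\mathcal D$ be the variety of normalized drawings. Let $\mathcal D^\circ$ be the open subset of transversal ones for which the images of the $P_a$ realize the matroid. Let $R\subset(\PP^2)^A$ be the variety of realizations.

\begin{lemma}\label{lem:drawings}
We have $\mathcal D^\circ\cong R^\circ\times\Gm^{2|\cT|}$, where $R^\circ\subseteq R$ is open and meets every $\PGL_3$-orbit.
\end{lemma}

\begin{proof}
The three forms $\inn_e$ are a basis of $H^0(\cL_{Q_a})^*$. So $\phi_{Q_a}$ is given by three nonzero constants $\rho_e$, and it is surjective by \ref{G}. In this basis, the form $\out$ at the node with $P_a$ has three nonzero coordinates. Hence choosing a normalized $\phi_{Q_a}$ amounts to choosing the image of $P_a$ outside the triangle spanned by the images of $T\cap Q_a$. The map $\phi_{P_a}$ is then determined.

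On $H^0(\cL_{L_\tau})$, the three forms $\inn_e$ satisfy a single relation, whose coefficients are nonzero. Hence a normalized $\phi_{L_\tau}$ exists if and only if the images of the three $P_a$ are distinct and collinear, and it is then unique.

The two forms $\inn_e$ are a basis of $H^0(\cL_{M_{\tau j}})^*$, so a normalized $\phi_{M_{\tau j}}$ depends on one parameter in $\Gm$. It is surjective and transversal precisely when the image of $T\cap M_{\tau j}$ is not on the image of $L_\tau$.

Thus $R^\circ$ is defined by asking that certain points of the realization avoid given triangles, and that certain lines avoid given points. A general projective transformation achieves this.
\end{proof}

\subsection{The polar limits attached to a drawing}
Let $c\in(\C^*)^n$. Define $\Pi_0(c)\subset\bU$ as the span of the vectors
\[
\sum_{p_i\in D_w}c_i\,\eta(p_i)\,d\zeta_i\qquad\text{for }w\ne T\text{ and }\eta\in H^0\bigl(\omega_{C_w}(I_w)\bigr),
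\]
where $\eta(p_i)$ is the coefficient of $dz_i$. Since $\omega_{C_w}(I_w)$ has degree $k_w-2$, the space $\Pi_0(c)$ projects isomorphically onto the span of the $d\zeta_i$ with $p_i\in D'$. In particular, it has dimension $g_Z-3$.

Let $\phi$ be a drawing and $\theta=(\theta_\tau)\in(\Lambda^*)^{\cT}$. For $\xi\in\Lambda$, put
\begin{equation}\label{eq:Phi}
\Phi(\xi)=\sum_{\text{probes}}c_i\ev_i(\phi_w\xi)\,d\zeta_i+\sum_{\text{zero marks}}c_i^2\ev_i(\phi_w\xi)\,\zeta_i\,d\zeta_i+\sum_{\tau\in\cT}\theta_\tau(\xi)\,d\zeta_{i(\tau)},
\end{equation}
where $w$ is the component containing $p_i$. Define
\[
\Pi(\phi,c,\theta)=\Pi_0(c)\oplus\Phi(\Lambda).
\]
This space has dimension $g_Z$. Rescaling some $\phi_w$ can be compensated by rescaling the $c_i$ on $C_w$.

For a subspace $\Pi\subset\bU$, let $\lambda_i\in\Pi^*$ be the coefficient of $d\zeta_i$ if $p_i$ is a probe, and of $\zeta_i\,d\zeta_i$ if it is a zero mark. Let $\Sp^\circ\subseteq\Sp(Z)$ be the open subset defined by the conditions
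\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $\lambda_i\ne0$ for every zero mark;
\item\label{O2} for every $w$, any $r_w$ probes on $C_w$ give linearly independent forms $\lambda_i$.
\end{enumerate}
Every $\Pi(\phi,c,\theta)$ satisfies both conditions, by \ref{G} and the surjectivity of the $\phi_w$. The next two propositions are proved in Sections~\ref{sec:forcing} and~\ref{sec:regeneration}.

\begin{prop}\label{prop:forcing}
Every element of $\Sp^\circ$ is of the form $\Pi(\phi,c,\theta)$.
\end{prop}

\begin{prop}\label{prop:regeneration}
If $\phi$ is transversal, then $\Pi(\phi,c,\theta)\in\Sp(Z)$ for all $c$ and $\theta$.
\end{prop}

Granting them, we obtain the open subset we are after.

\begin{prop}\label{prop:open}
The spaces $\Pi(\phi,c,\theta)$ with $\phi\in\mathcal D^\circ$ form an open subset $\cU$ of $\Sp(Z)$, and
\[
\cU\cong R^\circ\times\Gm^{2|\cT|+n-1}\times\A^{3|\cT|}.
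\]
\end{prop}

\begin{proof}
For a probe, put $b_i=c_i$. For a zero mark on $L_\tau$ that is not distinguished, put $b_i=c_i/c_{i(\tau)}$. For every other zero mark, put $b_i=c_i^2$. Then $\Pi(\phi,c,\theta)$ is a regular function of $(\phi,b,\theta)$, and $b$ ranges over $\Gm^n$. Multiplying $\Phi$ by a scalar, we may assume $b_{i_0}=1$ for a fixed probe $p_{i_0}$ on $T$.

We recover $(\phi,b,\theta)$ from $\Pi\in\Sp^\circ$, using Proposition~\ref{prop:forcing}. The space $\Pi_0$ is the common kernel of the $\lambda_i$. Four probes on $T$, one of which is $p_{i_0}$, give a projective frame by \ref{G}. So there is a unique isomorphism $\Pi/\Pi_0\cong\Lambda$ that takes these four $\lambda_i$ to multiples of the $\ev_i$, and $\lambda_{i_0}$ to $\ev_{i_0}$.

For $w\ne T$, the map $\phi_w$ is, up to a scalar, the only linear map with $\ev_i\circ\,\phi_w\in\C\lambda_i$ for all probes on $C_w$. Indeed, two triples of binary forms of degree $d_w\le2$ that are proportional at five points are proportional everywhere, and $\phi_w$ has no base points. Next, the $\lambda_i$ give $c_i$ for the probes and $c_i^2$ for the zero marks. The summand of $\Pi_0$ coming from $L_\tau$ is the translate by $c$ of a fixed plane in $\C^3$ whose equation has nonzero coefficients. It gives the ratios $c_i/c_{i(\tau)}$. Then \eqref{eq:Phi} gives $\theta$.

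Each step solves a linear system of constant rank, so $\phi$, $b$ and $\theta$ are regular functions on $\Sp^\circ$. The preimage of $\mathcal D^\circ$ is therefore open. By Proposition~\ref{prop:regeneration}, it is isomorphic to $\mathcal D^\circ\times\Gm^{n-1}\times(\Lambda^*)^{\cT}$. Now apply Lemma~\ref{lem:drawings}.
\end{proof}

\section{Imposing the open conditions}\label{sec:forcing}

Consider a magnification of $Z$ with polar limit $\Pi$. Multiplying $z_i$ and $q_i$ by the same constant, we may assume that $z_i|_Z$ agrees to first order with the fixed coordinate. Write $q_i=c_it^{\ell_i}+\cdots$. If $p_i\in C_w$ and $\alpha\in H_h$, we will use the expansion
\begin{equation}\label{eq:zoom}
\alpha=t^{h(w)}\sum_{k\ge0}b_k\,z_i^k\,dz_i=\sum_{k\ge0}t^{h(w)}q_i^{k+1}b_k\,\zeta_i^k\,d\zeta_i,\qquad b_k\in\cO.
\end{equation}
Call a function $h$ on the components of $Z$ \emph{adapted} if
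\begin{itemize}
\item $h(w)-h(u)=\ell_e$ for every edge $e=u\to w$;
\item $h(w)=-\ell_i$ for every probe on $C_w$, and $h(w)=-2\ell_i$ for every zero mark on $C_w$.
\end{itemize}

\begin{lemma}\label{lem:half}
If an adapted function exists, then $\Pi\supseteq\Pi_0(c)$.
\end{lemma}

\begin{proof}
Replacing $t$ by $t^2$ does not change $\Pi$, so we may assume that the adapted function $h$ takes even values. Lemma~\ref{lem:node}, with $m=1/2$ on every edge, gives
\[
W_{h/2}\subseteq\bigoplus_wH^0\bigl(\omega_{C_w}(I_w)\bigr).
\]
Both sides have dimension $g_Z$ by \eqref{eq:numerics}, so they are equal. Let $\alpha\in H_{h/2}$. By \eqref{eq:zoom}, the coefficient of $\zeta_i^k\,d\zeta_i$ in $\alpha$ has order at least $(k+\frac12)\ell_i$ at a probe, and at least $k\ell_i$ at a zero mark. Hence $\alpha\in H_\zeta$. If $\alpha$ has image $(\eta_w)_w$ in $W_{h/2}$, its image in $\Pi$ is $\sum_w\sum_{p_i\in D_w}c_i\eta_w(p_i)\,d\zeta_i$.
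\end{proof}

\begin{remark}
The residues of $W_{h/2}$ form one of the residue spaces of \cite{AEGa}. It is attached to any total order on the vertices that is compatible with the orientation. The multidegree of $D'$ is the corresponding vertex of the residue polytope of the dual graph of $Z$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:forcing}]
Suppose $\Pi\in\Sp^\circ$. Define
\begin{equation}\label{eq:h}
h(w)=\min\{\ord_w\alpha\mid\alpha\in H_\zeta\}.
\end{equation}
The inclusion $H_\zeta\subseteq H_h$ induces a linear map $\varphi\colon\Pi\to W_h$, all of whose components $\varphi_w$ are nonzero. For $p_i\in C_w$, let $\nu_i$ be the least order at $p_i$ of an element of $\varphi_w(\Pi)$. Applying \eqref{eq:zoom} to $H_\zeta$, we get $h(w)+(\nu_i+1)\ell_i\ge0$. This has two consequences for the elements of $\Pi$.
\begin{enumerate}[label=(\alph*)]
\item\label{a} The coefficient of $\zeta_i^k\,d\zeta_i$ is zero for $k>\nu_i$.
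\item\label{b} The coefficient of $\zeta_i^{\nu_i}\,d\zeta_i$ is zero unless $h(w)+(\nu_i+1)\ell_i=0$. In that case it equals $c_i^{\nu_i+1}$ times the coefficient of $z_i^{\nu_i}\,dz_i$ in the image under $\varphi_w$.
\end{enumerate}

\smallskip
\emph{Step 1: counting zeros.} Let $\beta$ be a general element of $\varphi(\Pi)$. By \ref{O1} and \ref{a}, we have $\nu_i\ge1$ at each zero mark. By \eqref{eq:slopes} and \eqref{eq:count}, $\beta$ has at most $2g_Z-2$ zeros away from the nodes. So every component contains three probes with $\nu_i=0$. By \ref{b} and \ref{O2}, the map $\varphi_w$ has rank at least~$r_w$.

It follows that the moving part of the linear system $\varphi_w(\Pi)$ has degree at least $d_w$. On rational components this holds because $r_w=d_w+1$. On $T$ it holds because a net on a curve of genus three has degree at least four. Since $\beta$ is general, these moving zeros avoid the nodes and the marked points. We have found $\sum_w(d_w+|D_w|)=2g_Z-2$ zeros of $\beta$ away from the nodes.

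By \eqref{eq:count}, there are no others, and $s_a+s_{\bar a}=0$ for every arrow. In particular $\nu_i=0$ at the probes and $\nu_i=1$ at the zero marks. Moreover, by \eqref{eq:slopes} and the degree of $\beta_w$,
\begin{equation}\label{eq:flow}
s_a\ell_a=h(w)-h(u)\ \text{ for }a=u\to w,\qquad\quad \sum_{a\text{ with tail }w}(s_a-1)=-2k_w\ \text{ for every }w.
\end{equation}

\smallskip
\emph{Step 2: determining the slopes.} Put $s^0_a=1$ if $a$ agrees with our orientation, and $s_a^0=-1$ otherwise. Then $s^0$ satisfies the second equation in \eqref{eq:flow}, so $s-s^0$ is an integer circulation. Suppose it is nonzero. There is then a directed cycle along which $s_a-s_a^0\ge1$, and hence $s_a\ge0$. The sum of the $s_a\ell_a$ along a cycle is zero, so $s_a=0$ and $s^0_a=-1$ on the whole cycle. This contradicts acyclicity. Thus $s=s^0$.

All the $\lambda_i$ are nonzero by \ref{O1} and \ref{O2}. So \ref{b} and \eqref{eq:flow} show that $h$ is adapted.

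\smallskip
\emph{Step 3: the drawing.} We now know that $\varphi_w(\Pi)\subseteq H^0(\cL_w)$, and equality holds by the bound on the rank. By Lemma~\ref{lem:node}, $\inn_e\circ\,\varphi_w$ is a nonzero multiple of $\out_e\circ\,\varphi_u$ for each edge $e=u\to w$. For $w\ne T$ we have $d_w<k_w$, so a section of $\cL_w$ is determined by the forms $\inn_e$. By induction along the orientation, $\varphi_w=\phi_w\circ\varphi_T$ for linear maps $\phi_w$, and these form a drawing.

By \ref{a} and \ref{b}, an element of $\Pi$ with image $\xi$ under $\varphi_T$ is given by the first two sums in \eqref{eq:Phi}, plus a combination of the $d\zeta_i$ at the zero marks. By Lemma~\ref{lem:half}, $\Pi$ contains $\Pi_0(c)$. This subspace lies in $\ker\varphi_T$, and equals it by dimension. Modulo $\Pi_0(c)$, we can remove the terms $d\zeta_i$ with $p_i\in D'$ in a unique way. The remaining coefficients are linear in $\xi$ and define $\theta$. Hence $\Pi=\Pi(\phi,c,\theta)$.
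\end{proof}

\section{Regeneration}\label{sec:regeneration}

Fix a transversal drawing $\phi$, with constants $\rho_e$ and vectors $f_e$.

\subsection{A family of curves}
Let $B$ be a germ of manifold with the following coordinates: $\varepsilon$, the $\sigma_{\tau j}$, and one coordinate $\rho'_e$ for each edge $e$ ending at some $L_\tau$. Its base point $o$ is given by $\varepsilon=\sigma_{\tau j}=0$ and $\rho_e'=\rho_e$. For all other edges, put $\rho'_e=\rho_e$. Define
\[
\mu_T=1,\qquad\mu_{Q_a}=\varepsilon,\qquad\mu_{P_a}=\varepsilon^2,\qquad\mu_{L_\tau}=\varepsilon^3,\qquad\mu_{M_{\tau j}}=\varepsilon^3\sigma_{\tau j}.
\]
Deform $Z$ over $B$ by plumbing. That is, keep the marked components and their coordinates constant, and glue by
\[
x_ey_e=\rho'_e\,\mu_w/\mu_u\qquad\text{for each edge }e=u\to w.
\]
Let $\cL\subset\omega$ be the invertible sheaf that equals $\mu_w\omega$ along $C_w$ away from the nodes, and that is generated near the node $e$ by
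\begin{equation}\label{eq:generator}
\mu_u\,dx_e=-\rho'_e\,\mu_w\,dy_e/y_e^2.
\end{equation}
On $Z$, it is obtained by gluing the bundles $\omega_{C_w}(2I_w)$ according to $\inn_e=\rho_e\out_e$.

The bundle $\cL(-D')$ has degree $k_w-1$ on each $C_w\ne T$. So it has exactly one section on $C_w$ with prescribed values at the points of $I_w$. By induction along the orientation, restriction to $T$ is an isomorphism $H^0(Z,\cL(-D'))\cong\Lambda$. The section corresponding to $\xi$ is $(\phi_w\xi)_w$.

On a smooth fiber we have $\cL=\omega$, so $h^0(\cL(-D'))\ge g_Z-|D'|=3$. By semicontinuity, $h^0$ equals $3$ on all fibers near $o$. By Grauert's theorem, each $\xi\in\Lambda$ then extends to a section $\alpha_\xi$ of $\cL(-D')$ on the family. We make it unique, and linear in $\xi$, by requiring that it have the same values as $\xi$ at three fixed probes on $T$. The differential $\alpha_\xi/\mu_w$ restricts to $\phi_w\xi$ on $C_w\subset Z$.

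Define $F_\tau\colon B\to\Lambda^*$ by letting $F_\tau(\xi)$ be the coefficient of $dz_{i(\tau)}$ in $\alpha_\xi/\varepsilon^3$ at $p_{i(\tau)}$. Note that $F_\tau(o)=0$. Write $f_{\tau j}$ for the vector $f_e$ of the edge from $T$ to $M_{\tau j}$.

\begin{lemma}\label{lem:F}
On the hypersurface $\varepsilon=0$, we have
\[
F_\tau=\sum_{e\text{ ending at }L_\tau}\kappa_e\,\rho'_e\,f_e+\kappa_1\,\sigma_{\tau1}f_{\tau1}+\kappa_2\,\sigma_{\tau2}f_{\tau2},
\]
where $\kappa_e,\kappa_1,\kappa_2$ are nowhere vanishing holomorphic functions of $(\sigma_{\tau1},\sigma_{\tau2})$.
\end{lemma}

We first deduce the proposition from this formula.

\begin{proof}[Proof of Proposition~\ref{prop:regeneration}]
The three vectors $f_e$ in the lemma span a plane in $\Lambda^*$, and any two of them are independent. By transversality, neither $f_{\tau1}$ nor $f_{\tau2}$ lies in this plane. For each $\tau$, choose as unknowns $\sigma_{\tau2}$ and two of the three $\rho'_e$, and keep the third $\rho'_e$ constant. By the lemma, the Jacobian of $(F_\tau)_\tau$ at $o$ with respect to the unknowns is block diagonal and invertible. The implicit function theorem therefore gives an arc in $B$ along which
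\begin{equation}\label{eq:arc}
\varepsilon=t^4,\qquad\sigma_{\tau1}=t^2,\qquad F_\tau=t^4\,\theta_\tau/c_{i(\tau)}\qquad\text{for all }\tau.
\end{equation}
Modulo the plane, the lemma gives $\kappa_1\sigma_{\tau1}f_{\tau1}+\kappa_2\sigma_{\tau2}f_{\tau2}=O(t^4)$. Thus $\sigma_{\tau2}$ has order exactly two. In particular, the arc defines a smoothing of $Z$.

Along the arc, each $\mu_w$ has even order at most $14$. Choose square roots $\mu_w^{1/2}\in\cO$, taking $t^6$ for $w=L_\tau$. Magnify with
\[
q_i=c_it^{20}/\mu_w\ \text{ at the probes on }C_w,\qquad q_i=c_it^{10}/\mu_w^{1/2}\ \text{ at the zero marks on }C_w.
\]
Write $\alpha_\xi=\mu_w\sum_kb_kz_i^k\,dz_i$ near $p_i$. The coefficient of $\zeta_i^k\,d\zeta_i$ in $t^{-20}\alpha_\xi$ is $t^{-20}\mu_wq_i^{k+1}b_k$.
\begin{itemize}
\item At a probe, it is $c_ib_0$ for $k=0$, and it lies in $t\cO$ for $k>0$.
\item At a zero mark, it is $c_i^2b_1$ for $k=1$, and it lies in $t\cO$ for $k>1$.
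\item For $k=0$, it is zero at the points of $D'$, and it is $c_{i(\tau)}t^{-4}F_\tau(\xi)=\theta_\tau(\xi)$ at $p_{i(\tau)}$.
\end{itemize}
So $t^{-20}\alpha_\xi$ lies in $H_\zeta$, with image $\Phi(\xi)$.

The function $h(w)=\ord\mu_w-20$ is adapted. The leading coefficients of the $q_i$ on $D_w$ are the $c_i$, up to a factor that depends only on $w$. By Lemma~\ref{lem:half}, the polar limit contains $\Pi_0(c)$. It thus contains $\Pi(\phi,c,\theta)$, and the two spaces have the same dimension.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
Over $\varepsilon=0$, all the nodes persist except those between $L_\tau$ and $M_{\tau j}$. The components $T$, $Q_a$ and $P_a$ and the gluing constants among them are unchanged. So $\alpha_\xi/\mu_w$ still restricts to $\phi_w\xi$ on these components.

The union $L_\tau\cup M_{\tau1}\cup M_{\tau2}$ deforms to a curve $L'$ of arithmetic genus zero. It has five incoming branches and five zero marks. The restriction $\beta$ of $\alpha_\xi/\varepsilon^3$ to $L'$ is a section of $\omega_{L'}$ with at most double poles at the incoming branches. By \eqref{eq:generator}, the coefficient of $-dy_e/y_e^2$ in $\beta$ is $\rho'_ef_e(\xi)$ for the three edges from the $P_a$. It is $\rho_e\sigma_{\tau j}f_{\tau j}(\xi)$ for the two edges from $T$. Also, $\beta$ vanishes at the four zero marks other than $p_{i(\tau)}$.

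Consider the divisor of incoming branches minus the divisor of zero marks. It has degree zero on each of $L_\tau$, $M_{\tau1}$ and $M_{\tau2}$. Since the genus is zero, it is the divisor of a meromorphic function $\psi$ on the family of curves $L'$. The section $\psi\beta$ has at most simple poles, located at the five incoming branches and at $p_{i(\tau)}$. The residue theorem for $\psi\beta$ is the stated formula.
\end{proof}

\begin{remark}\label{rem:theta}
The parameter $\theta$ enters \eqref{eq:arc} only at order $t^4$. So the lengths and the leading gluing coefficients of our smoothings, including those of the $q_i$, are independent of $\theta$. The whole factor $\A^{3|\cT|}$ in Proposition~\ref{prop:open} is invisible to these data.
\end{remark}

\section{Wronskians and proof of Theorem~\ref{thm:main}}\label{sec:wronskians}

Let $X$ be obtained from $Z$ by attaching a smooth curve $C=C_v$ at all $n$ marked points. Then $X$ is stable, and $\VV_v(X)\cong\Sp(Z)$ by Theorem~\ref{thm:structure}.

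\subsection{Recovering an aspect from its ramification}
Put $\mathbf e_{ik}=\zeta_i^{k-1}\,d\zeta_i$. Lemma~\ref{lem:bound}, applied with $C$ rational, gives an integer $m$ depending only on the matroid such that all polar limits of $Z$ lie in the span $\bU_m$ of the $\mathbf e_{ik}$ with $1\le k\le m$.

For any $\Pi\in\Gr(g_Z,\bU_m)$, conditions \ref{R1} and \ref{R2} define a space $W(\Pi)$ of differentials on $C$. Its Wronskian is a linear function of the Pl\"ucker vector of $\Pi$, and it is never zero. We thus get a finite morphism $\Wr$ from $\Gr(g_Z,\bU_m)$ to a complete linear system on $C$. Up to adding a fixed divisor, $\DD_v(X)=\Wr(\Sp(Z))$.

Let $S$ be the set of indices of the points of $D'$ and of three probes on $T$, and put $J_0=\{(i,1)\mid i\in S\}$. Denote the Pl\"ucker coordinates by $\Delta_J$. By the definition of $\Pi(\phi,c,\theta)$, the coordinate $\Delta_{J_0}$ does not vanish on $\cU$.

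\begin{lemma}\label{lem:wronskian}
There is a smooth $n$-pointed curve $C$ of genus $\gamma\ge2$, with local coordinates $y_i$, for which the chart $\{\Delta_{J_0}\ne0\}$ is the preimage under $\Wr$ of an open set, and $\Wr$ is a closed immersion over that open set.
\end{lemma}

\begin{proof}
Choose an integer $b>m^2$, a prime $p>b^n$, and a primitive $p$-th root of unity $\chi$. Let $C$ be a cyclic cover of $\PP^1$ of degree $p$ with the following property: a generator of the Galois group fixes $n$ points, and multiplies a coordinate $y_i$ at the $i$-th one by $\chi^{b^{i-1}}$. For instance, take $w^p=\prod_i(x-a_i)^{m_i}$ with $m_ib^{i-1}\equiv1\pmod p$. Its genus is at least two.

For a set $J$ of $g_Z$ pairs $(i,k)$, define its \emph{weight} to be the vector with entries $\mathrm{wt}_i(J)=\sum_{(i,k)\in J}k$. These entries are smaller than $b$. Let $\Wr_J\ne0$ be the Wronskian attached to the wedge product of the $\mathbf e_{ik}$ with $(i,k)\in J$. It is an eigenvector of the generator. Its eigenvalue is a constant independent of $J$ times $\chi^{-\sum_i\mathrm{wt}_i(J)b^{i-1}}$. Distinct weights give distinct eigenvalues. Hence, for each weight, the sum of the $\Delta_J\Wr_J$ over the $J$ of that weight is a linear function of the Wronskian.

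The set $J_0$ is the only one of its weight, so $\Delta_{J_0}$ is a linear function of the Wronskian. This proves the first assertion. The coordinates of the chart are, up to sign, the ratios
\[
x_{i,jk}=\Delta_J/\Delta_{J_0},\qquad J=(J_0\smallsetminus\{(i,1)\})\cup\{(j,k)\},\quad i\in S,\quad (j,k)\notin J_0.
\]
We show by induction on $k$ that they are pullbacks of regular functions on the affine open set of the target. Suppose $J'\ne J$ has the same weight as $J$. At the indices other than $j$, the weights are $0$ or $1$, so $J'$ agrees with $J$ there. Thus $J$ and $J'$ have the same number of pairs with index $j$, and this number must be two. So $J'$ is obtained from $J$ by replacing $(j,1),(j,k)$ with $(j,k'),(j,k'')$, where $1<k',k''<k$. Then $\Delta_{J'}/\Delta_{J_0}$ is a $2\times2$ minor in coordinates already treated. Since $\Wr_J\ne0$, the sum for this weight determines $x_{i,jk}$, as required.
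\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use Mn\"ev's theorem in the following form \cite[Th\'eor\`eme~I.14]{Laf}; see also \cite[Theorem~5.3]{Car}. \emph{For each affine scheme $Y_0$ of finite type over $\Z$, there is a matroid of rank three such that $\PGL_3$ acts freely on the scheme of its realizations in the plane, and the quotient is isomorphic to an open subscheme of some $Y_0\times\A^N$ that surjects onto $Y_0$.}

We may assume $Y$ is affine. It is defined over a number field, so it is an open and closed subset of the complexification of such a $Y_0$. Take the corresponding matroid, with parallel elements deleted. The action being free, the matroid has four points in general position, and so $R\cong(R/\PGL_3)\times\PGL_3$. Let $G$ be the dual graph of $Z\cup C$, where $C$ has the genus $\gamma$ of Lemma~\ref{lem:wronskian}.

\smallskip
\emph{Aspects.} Suppose $Z$ satisfies \ref{G}. By Lemma~\ref{lem:drawings}, $R^\circ$ has points over $\mathbf y$. By Proposition~\ref{prop:open}, each point of $\cU$ over $\mathbf y$ has a neighborhood of the required form. This proves the theorem for $\VV_v(X)\cong\Sp(Z)$.

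\smallskip
\emph{Limit spaces.} Let $\cU'\subset\WW(X)$ consist of the spaces that project injectively to $\Omega_v$, with image $W(\Pi)$ for some $\Pi\in\cU$, and that have nonzero projection to each $\Omega_w$. This is an open subset.

Take a smoothing of $X$ with $W_v=W(\Pi)$ and $\Pi\in\cU$. Let $h$ be the function \eqref{eq:h} for the associated magnification, extended by $h(v)=0$. It is adapted, so it is negative on the components of $Z$. By Section~\ref{sec:gluing} and Nakayama's lemma, the lattice $\{\ord_v\ge0\}$ is generated by the regular sections of $\omega$ and the differentials $\widetilde\alpha$ of \eqref{eq:tilde}. Along $Z$, the difference $\widetilde\alpha-\alpha$ is regular. Hence the minimum of $\ord_w$ on this lattice is $h(w)$. Moreover, $W_h$ is the graph of the map
\[
W(\Pi)\longrightarrow\Pi\longrightarrow\Lambda\longrightarrow\bigoplus_{w\ne v}\Omega_w,
\]
where the components of the last arrow are nonzero multiples of the $\phi_w$.

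Suppose now that $W_{h'}\in\cU'$ for this smoothing, with $h'(v)=0$. Injectivity gives $H_{h'}=\{\ord_v\ge0\}$, and the nonvanishing of the projections gives $h'=h$. Translating by $(\C^*)^V$ yields all choices of multiples. Therefore $\cU'\cong\cU\times\Gm^{|V|-1}$, which proves the theorem for $\WW(X)$.

\smallskip
\emph{Ramification divisors.} Let $\mathcal B$ be an irreducible variety carrying a family that contains all curves $X=Z\cup C$ satisfying \ref{G}, together with a basis of $\Lambda$ and with jets of sufficiently high order of the chosen coordinates. Start at a point of $\mathcal B$ where $C$ is as in Lemma~\ref{lem:wronskian}, and choose a realization in $R^\circ$ over $\mathbf y$. It remains in $R^\circ$ over a Zariski neighborhood of that point. Over this neighborhood, the constructions of Section~\ref{sec:drawings} give an algebraic family of points $\Pi\in\cU$ lying over it.

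The maps $\Wr$ form a finite morphism over $\mathcal B$. A finite morphism $f$ is a closed immersion exactly over the complement of the support of the cokernel of $\cO\to f_*\cO$, and this cokernel commutes with base change. By Lemma~\ref{lem:wronskian}, there is thus a dense open subset of $\mathcal B$ on which $\Wr$ is a closed immersion over a neighborhood of $\Wr(\Pi)$. For the corresponding curves $X$, a neighborhood of $\Wr(\Pi)$ in $\DD_v(X)$ is isomorphic to a neighborhood of $\Pi$ in $\cU$. These curves contain a dense open subset of the stratum, and the theorem is proved. \qed

\subsection{Proof of Corollary~\ref{cor:main}}
If $Y$ is irreducible, the closures of the open subsets in Theorem~\ref{thm:main} are irreducible components birational to $Y\times\PP^N$. Since $\VV(X)\to\VV_v(X)$ is surjective, some component of $\VV(X)$ dominates $Y$.

Let $\Gamma$ be the image of $\VV(X)$ in $\DD(X)\times\DD_v(X)$. The limit Weierstrass divisor determines $R_v$ away from $\Sigma_v$. Two elements of $\DD_v(X)$ that agree there differ by a principal divisor supported on $\Sigma_v$, with bounded coefficients. For a general pointed curve of positive genus, such a divisor is zero. So $\Gamma\to\DD(X)$ is bijective, and hence birational on each component. As $\Gamma$ surjects onto $\DD_v(X)$, some component of $\DD(X)$ dominates $Y$.

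Finally, if a complex variety is a countable union of images of rational varieties, then each of its components is unirational. Such a component cannot dominate a curve of positive genus. \qed

\begin{thebibliography}{BCGGM18}

\bibitem[AE24]{AE} O.~Amini and E.~Esteves, \emph{Tropicalization of linear series and tilings by polymatroids}, arXiv:2405.04306.

\bibitem[AEG24a]{AEGa} O.~Amini, E.~Esteves and E.~Garcez, \emph{Residue polytopes}, arXiv preprint, October 2024.

\bibitem[AEG24b]{AEGb} O.~Amini, E.~Esteves and E.~Garcez, \emph{Limit canonical series}, preprint.

\bibitem[BCGGM18]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. \textbf{167} (2018), 2347--2416.

\bibitem[Car15]{Car} D.~Cartwright, \emph{Lifting matroid divisors on tropical curves}, Res. Math. Sci. \textbf{2} (2015); arXiv:1502.03759.

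\bibitem[EH87]{EH} D.~Eisenbud and J.~Harris, \emph{Existence, decomposition, and limits of certain Weierstrass points}, Invent. Math. \textbf{87} (1987), 495--515.

\bibitem[EM02]{EM} E.~Esteves and N.~Medeiros, \emph{Limit canonical systems on curves with two components}, Invent. Math. \textbf{149} (2002), 267--338; arXiv:math/0008108.

\bibitem[ES07]{ES} E.~Esteves and P.~Salehyan, \emph{Limit Weierstrass points on nodal reducible curves}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5035--5056.

\bibitem[GHS03]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HN20]{HN} X.~Hu and C.~Norton, \emph{General variational formula for Abelian differentials}, Int. Math. Res. Not. (2020), 3540--3581.

\bibitem[Laf03]{Laf} L.~Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series \textbf{19}, Amer. Math. Soc., 2003.

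\bibitem[Mn\"e88]{Mnev} N.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem[MUW21]{MUW} M.~M\"oller, M.~Ulirsch and A.~Werner, \emph{Realizability of tropical canonical divisors}, J. Eur. Math. Soc. \textbf{23} (2021), 185--217.

\bibitem[Vak06]{Vakil} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}
\end{document}
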